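\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cc}{\mathfrak{c}}

\title{SIMILARITY OF NESTS IN $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the nests of bands in separable $L^p$ spaces up to similarity, for $1<p<\infty$ and $p\neq2$. An order isomorphism between two such nests is implemented by an invertible operator if and only if it preserves the spectral measure class, the multiplicities of the atoms and the two kinds of infinite multiplicity, and changes finite multiplicities by a bounded ratio. In particular the Volterra nest in $L^p$ is similar to its double, as it is in Hilbert space, and yet the Similarity Theorem of Larson and Davidson fails in $L^p$.
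\end{abstract}

\maketitle

\section{Introduction}

A \textbf{nest} in a Banach space is a chain of closed subspaces which contains $0$ and the whole space and is closed under intersections and closed linear spans. An invertible operator $T$ \textbf{implements} an order isomorphism $\theta:\cN_1\to\cN_2$ of nests if $TN=\theta(N)$ for all $N\in\cN_1$. Two nests are \textbf{similar} if some order isomorphism between them is implemented.

In a separable Hilbert space the unitary invariants of a nest are a measure class and a multiplicity function \cite{erd}. Ringrose asked whether a similarity can change the multiplicity. Using a theorem of Andersen \cite{and}, Larson \cite{lar} showed that it can, and that all continuous nests are similar. Davidson \cite{dav} then proved the Similarity Theorem: an order isomorphism is implemented if and only if it preserves the dimensions of the atoms. Thus on the continuous part of a nest neither invariant survives.

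The same two invariants make sense for nests of \textbf{bands} in $L^p$, that is, nests whose members have the form $L^p(E)$ for measurable sets $E$. The basic example is the \textbf{Volterra nest} $\{L^p[0,t]:0\le t\le1\}$. The similarity problem for nests in Banach spaces was taken up by Larson \cite{lar2}. Allen, Larson, Ward and Woodward \cite{alww} showed that the Hilbert space theory breaks down in $L^1$, and nests in $L^p$ were studied further in \cite{aaw}. (We were not able to consult the full texts of these three papers, and we use no result from them.) As far as we know, both basic questions have remained open for $1<p<\infty$, $p\ne2$:

\smallskip
\emph{Can a similarity change the multiplicity of a continuous nest of bands in $L^p$? Can it change the measure class?}
\smallskip

We show that the first answer is yes and the second is no, and we find a complete set of similarity invariants.

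In section 2 we construct, for every $1<p<\infty$, an isomorphism from $L^p[0,1]$ onto $L^p([0,1];\ell^2)$ which carries $L^p[0,t]$ onto $L^p([0,t];\ell^2)$ for every $t$. It follows that the Volterra nest is similar to all its finite multiples.

In section 3 we associate to a similarity on $L^p$, $p>2$, a positive operator on $L^{p/2}$ which intertwines all the spectral projections and is bounded below on the positive cone. This supplies the obstructions.

The two constructions match exactly, and in section 4 they give the classification (Theorem \ref{main}). The multiplicity takes the values $1,2,\dots,\infty,\cc$, corresponding to the model fibres $\ell^p_n$, $\ell^p$ and $L^p[0,1]$. For $p\ne2$ an order isomorphism is implemented if and only if it preserves the measure class, the multiplicity of each atom and the values $\infty$ and $\cc$, and changes finite multiplicities by at most a bounded factor $\rho$. The best condition number is then $\rho^{|1/2-1/p|}$, up to a constant depending only on $p$. There are exactly three similarity classes of continuous nests of constant multiplicity, and continuum many classes of continuous nests.

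In section 5 we show that the invariance of the measure class holds for arbitrary lattices of bands, and we relate similarity in $L^p$ to the TRO equivalence of \cite{ele}.

\bigskip

We now fix the notation and collect some standard facts. Scalars are complex and $1<p<\infty$. A change of density is an isometry which preserves bands, so we work on standard probability spaces $(\Omega,m)$. Sets which differ by a null set are identified.

Let $\theta:\cN_1\to\cN_2$ be an order isomorphism of nests of bands in $L^p(\Omega_1)$ and $L^p(\Omega_2)$. A \textbf{parametrisation} of $\theta$ is a pair of Borel maps $\tau_i:\Omega_i\to[0,1]$ such that the spaces $N^i_t=L^p(\{\tau_i\le t\})$ satisfy
$$\cN_i=\{N^i_t:0\le t\le1\},\qquad \theta(N^1_t)=N^2_t .$$

\begin{lemma}\label{param}
Every order isomorphism of nests of bands has a parametrisation.
\end{lemma}
\noindent\textbf{Proof.} The set $\Lambda=\{m_1(E):L^p(E)\in\cN_1\}$ is compact. It is order isomorphic to $\cN_1$ and, through $\theta$, to $\cN_2$. Let $L^p(E^i_\lambda)\in\cN_i$ correspond to $\lambda\in\Lambda$. Choose a countable dense set $\Lambda_0\subset\Lambda$ containing all the points of $\Lambda$ which are isolated from the right. Choose Borel representatives $E^i_\lambda$, $\lambda\in\Lambda_0$, which increase with $\lambda$ and satisfy $E_1^i=\Omega_i$. Put
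$$\tau_i(\omega)=\inf\{\lambda\in\Lambda_0:\omega\in E^i_\lambda\}.$$
Since the nests are closed under intersections, $\{\tau_i\le t\}=E^i_\lambda$ for $\lambda=\max(\Lambda\cap[0,t])$. \hfill$\Box$

\medskip

For a Borel map $\tau:\Omega\to[0,1]$ the \textbf{spectral measure} is $\mu=\tau_*m$. The point masses of $\mu$ correspond to the \textbf{atoms} of the nest, the nonzero quotients $L^p(\{\tau\le t\})/L^p(\{\tau<t\})$. A nest without atoms is \textbf{continuous}. The above proof parametrises a continuous nest so that $\mu$ is Lebesgue measure.

Disintegrate $m=\int m_t\,d\mu(t)$ over $\tau$. If $m_t$ is purely atomic, the \textbf{multiplicity} $d(t)\in\{1,2,\dots,\infty\}$ is the number of its atoms. Otherwise we put $d(t)=\cc$. We order the values by $1<2<\dots<\infty<\cc$. The function $d\circ\tau$ depends only on the nest. Rokhlin's description of measurable partitions \cite{rok}, followed by a change of density, gives the following normal form.

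\begin{theorem}\label{normal}
There are Borel sets $B_0$ and $B_1\supset B_2\supset\cdots$ in $[0,1]$ such that, for every $1<r<\infty$, there is an isometric lattice isomorphism of $L^r(\Omega)$ onto
$$L^r(B_0,\mu;L^r[0,1])\oplus_r\Big(\bigoplus_{j\ge1}L^r(B_j,\mu)\Big)_r$$
which carries multiplication by $g\circ\tau$ to multiplication by $g$ for all $g\in L^\infty(\mu)$. Almost everywhere, $d(t)=\cc$ on $B_0$ and $d(t)=\#\{j\ge1:t\in B_j\}$ off $B_0$.
\end{theorem}

We view an element $f$ of this space as a function $t\mapsto f(t)$ with values in the fibres, so that $\|f\|^r=\int\|f(t)\|^r\,d\mu(t)$. Another change of density allows us to replace $\mu$ by any equivalent probability measure.

We shall use the inequality of Marcinkiewicz and Zygmund \cite{mz}: every bounded operator $S:L^p(\Omega_1)\to L^p(\Omega_2)$ satisfies
\begin{equation}\label{MZ}
\Big\|\Big(\sum_k|Sf_k|^2\Big)^{1/2}\Big\|_p\le\|S\|\,\Big\|\Big(\sum_k|f_k|^2\Big)^{1/2}\Big\|_p .
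\end{equation}
It follows by applying $S$ to $\sum_kg_kf_k$, where the $g_k$ are independent standard complex Gaussian variables.

\begin{remark}\label{compress}
Suppose that an invertible operator $T$ maps $L^p(E)$ onto $L^p(E')$ and $L^p(F)$ onto $L^p(F')$, where $F\subset E$. Then the compression of $T$ from $L^p(E\setminus F)$ to $L^p(E'\setminus F')$ is invertible, and its inverse is the compression of $T^{-1}$. Indeed, these are the maps induced by $T$ and $T^{-1}$ on the quotient spaces. The same holds for vector valued functions.
\end{remark}

\section{Similar nests of different multiplicity}

\begin{definition}
A \textbf{filtered space} is a Banach space $X$ with an increasing family $(X_t)_{t\in\R}$ of closed subspaces. A bounded operator $T:X\to Y$ between filtered spaces is \textbf{triangular} if $TX_t\subset Y_t$ for all $t$. We write $X\sim Y$ if there is an invertible $T:X\to Y$ such that $T$ and $T^{-1}$ are triangular.
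\end{definition}

Sums, products and strong limits of triangular operators are triangular. Finite direct sums are filtered coordinatewise. For a separable Hilbert space $H$ we filter $L^p(\R;H)$ by the subspaces of functions supported in $(-\infty,t]$.

Our aim is to prove that $L^p(\R)\sim L^p(\R;\ell^2)$. We first factor the identity of the second space through the first by triangular operators. Recovering the identity from products of triangular operators which go in opposite directions is the technique of spatial Morita contexts \cite[Section 4]{ele}. We obtain these operators by cutting the identity into pieces and moving the pieces far apart, as in the absorption arguments of \cite{voi}, \cite{arv2}, \cite{and}. In our case the pieces are separated in frequency, and square function estimates take the place of orthogonality.

Put $\hat f(\xi)=\int f(s)e^{-i\xi s}\,ds$, and write $\varphi(D)$ for the Fourier multiplier with symbol $\varphi$. Let $\cK$ be the algebra of Fourier transforms of integrable functions supported in $(-\infty,0]$. If $\varphi\in\cK$, then $\varphi(D)$ is triangular on $L^p(\R;H)$, and its norm is at most the $L^1$ norm of its kernel. Multiplication by $e_\lambda(s)=e^{i\lambda s}$ is a triangular isometry, and $e_\lambda\varphi(D)e_{-\lambda}=\varphi(D-\lambda)$.

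The Marcinkiewicz multiplier theorem \cite[Chapter IV, Theorem 6]{ste} states that, for $\varphi\in C^1(\R)$,
$$\|\varphi(D)\|_{L^p\to L^p}\le C_p\Big(\sup|\varphi|+\sup_I\int_I|\varphi'|\Big),$$
where $I$ runs over the intervals $\pm[2^l,2^{l+1}]$, $l\in\Z$. The next lemma is a standard consequence.

\begin{lemma}\label{square}
Let $(\varphi_k)$ be a countable family in $C^1(\R)$ such that
\begin{equation}\label{marc}
\sup_\xi\sum_k|\varphi_k(\xi)|+\sup_I\sum_k\int_I|\varphi_k'|<\infty .
\end{equation}
Then $f\mapsto(\varphi_k(D)f)_k$ is bounded from $L^p(\R;H)$ to $L^p(\R;\ell^2(H))$. Also, for $(g_k)\in L^p(\R;\ell^2(H))$ the series $\sum_k\varphi_k(D)g_k$ converges in norm, and it defines a bounded operator into $L^p(\R;H)$.
\end{lemma}
\noindent\textbf{Proof.} By the multiplier theorem and \eqref{MZ}, the finite sums $\sum_k\pm\varphi_k(D)$ are uniformly bounded on $L^p(\R;H)$. Averaging over the signs and using the Khintchine--Kahane inequality in $H$ gives the first claim. Apply the first claim to $(\overline{\varphi_k})$ and the conjugate exponent $p'$. By duality we obtain the second bound for families $(g_k)$ with finitely many nonzero terms. The truncations of an arbitrary family converge to it in $L^p(\R;\ell^2(H))$, which completes the proof. \hfill$\Box$

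\medskip

Let $r(\xi)=(1-i\xi)^{-1}$. For $c>0$ the operator $r(D/c)$ is convolution with $ce^{cs}1_{(-\infty,0]}(s)$, so it is a triangular contraction. These kernels form an approximate identity as $c\to\infty$, and their $L^p$ norms tend to $0$ as $c\to0$. Hence $r(D/c)$ tends strongly to the identity in the first case and to $0$ in the second.

We need a Calder\'on reproducing formula in which both factors are triangular.

\begin{lemma}\label{calderon}
There are families $(a_n)_{n\in\Z}$ and $(b_n)_{n\in\Z}$ in $\cK$, each satisfying \eqref{marc}, such that $\sum_{|n|\le N}b_n(D)a_n(D)$ tends strongly to the identity of $L^p(\R;H)$.
\end{lemma}
\noindent\textbf{Proof.} Put $u(\xi)=r(\xi)$, $v(\xi)=r(2\xi)$ and
$$a=u-v,\qquad b=3(u+v)-2(u^2+uv+v^2).$$
These functions belong to $\cK$. They are rational, have no real poles, and vanish at $0$ and at $\infty$. Hence
$$|a(\xi)|+|\xi a'(\xi)|+|b(\xi)|+|\xi b'(\xi)|\le C\min(|\xi|,|\xi|^{-1}).$$
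It follows that the families $a_n(\xi)=a(2^{-n}\xi)$ and $b_n(\xi)=b(2^{-n}\xi)$ satisfy \eqref{marc}. If $h(z)=3z^2-2z^3$, then $ab=h(u)-h(v)$. Therefore
$$\sum_{|n|\le N}b_n(D)a_n(D)=h(r(2^{-N}D))-h(r(2^{N+1}D)).$$
This tends strongly to the identity, because $h(1)=1$ and $h(0)=0$. \hfill$\Box$

\begin{proposition}\label{retract}
Let $X=L^p(\R)$ and $Z=L^p(\R;\ell^2)$. There are triangular operators $U:Z\to X$ and $V:X\to Z$ such that $VU$ is the identity of $Z$.
\end{proposition}
\noindent\textbf{Proof.} Enumerate $\N\times\Z$ as $(j_k,n_k)$, $k\ge1$, and let $Y=L^p(\R;\ell^2(\N\times\Z))$, with coordinates indexed by $k$. Define $F:Z\to Y$ and $G:Y\to Z$ by
$$(Ff)_k=a_{n_k}(D)f_{j_k},\qquad (Gg)_j=\sum_{k:\,j_k=j}b_{n_k}(D)g_k .$$
By Lemmas \ref{square} and \ref{calderon} with $H=\ell^2$, these operators are bounded and triangular, and $GF=I$. Fix $\varepsilon>0$ such that $\varepsilon\|G\|(1+\|F\|)<1$.

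Each $a_n$ has an integrable kernel. So we can choose $0<c_1<c_2<\cdots$ with
\begin{equation}\label{ck}
\big\|\big(r(D/c_k)^2-I\big)a_{n_k}(D)\big\|_{X\to X}\le2^{-k}\varepsilon .
\end{equation}
Next choose numbers $\lambda_k$ such that $\lambda_k\ge4^kc_k/\varepsilon$ and $\lambda_{k+1}\ge4\lambda_k$. Put
$$\sigma_k(\xi)=r\Big(\frac{\xi-\lambda_k}{c_k}\Big)=\frac{c_k}{w_k-i\xi},\qquad w_k=c_k+i\lambda_k .$$
Each $\sigma_k(D)=e_{\lambda_k}r(D/c_k)e_{-\lambda_k}$ is a triangular contraction.

We check that $(\sigma_k)$ satisfies \eqref{marc}. We have $|\sigma_k|\le1$ and
$$|\sigma_k'(\xi)|=\frac{c_k}{c_k^2+(\xi-\lambda_k)^2},$$
so $\int_\R|\sigma_k'|=\pi$. The intervals $J_k=(\lambda_k/2,2\lambda_k)$ are disjoint, and each interval $\pm[2^l,2^{l+1}]$ meets at most two of them. Outside $J_k$ we have $|\sigma_k|\le2c_k/\lambda_k$, and $\int_{\R\setminus J_k}|\sigma_k'|\le4c_k/\lambda_k$. Since $\sum_kc_k/\lambda_k<\infty$, condition \eqref{marc} follows.

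By Lemma \ref{square} with $H=\C$, the formulas
$$Mg=\sum_k\sigma_k(D)(e_{\lambda_k}g_k),\qquad (M'f)_k=e_{-\lambda_k}\sigma_k(D)f$$
define bounded triangular operators $M:Y\to X$ and $M':X\to Y$. The $(k,l)$ entry of $M'M$ is $e_{-\lambda_k}\sigma_k(D)\sigma_l(D)e_{\lambda_l}$. For $k=l$ it equals $r(D/c_k)^2$. For $k<l$ we have
$$\sigma_k\sigma_l=\frac{c_l\sigma_k-c_k\sigma_l}{w_l-w_k},$$
so the $(k,l)$ and $(l,k)$ entries have norm at most
$$\frac{c_k+c_l}{\lambda_l-\lambda_k}\le\frac{4c_l}{\lambda_l}\le4^{1-l}\varepsilon .$$
The sum of the norms of all the off-diagonal entries is thus at most $2\varepsilon\sum_l(l-1)4^{1-l}=8\varepsilon/9$. We conclude that $M'M=\Gamma+R$, where $\|R\|\le\varepsilon$ and $\Gamma$ is diagonal with entries $r(D/c_k)^2$. By \eqref{ck} and the triangle inequality, $\|(\Gamma-I)F\|\le\varepsilon$. Hence
$$\|GM'MF-I\|\le\|G\|\big(\|(\Gamma-I)F\|+\|R\|\|F\|\big)<1 .$$
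So $GM'MF$ is invertible, and the Neumann series shows that its inverse is triangular. Take $U=MF$ and $V=(GM'MF)^{-1}GM'$. \hfill$\Box$

\begin{theorem}\label{flex}
For every $1<p<\infty$ there is an isomorphism $W$ from $L^p[0,1]$ onto $L^p([0,1];\ell^2)$ such that
$$WL^p[0,t]=L^p([0,t];\ell^2)\qquad(0\le t\le1).$$
Consequently the Volterra nest is similar to the nest $\{L^p([0,t];\C^n)\}$ for every $n\ge1$.
\end{theorem}
\noindent\textbf{Proof.} We apply Pe\l czy\'nski's decomposition method \cite{pel} to filtered spaces. With the notation of Proposition \ref{retract}, filter $X'=\ker V$ by the subspaces $X'\cap X_t$. The maps
$$x\mapsto(Vx,\,x-UVx),\qquad (z,x')\mapsto Uz+x'$$
are triangular and mutually inverse, so $X\sim Z\oplus X'$. The isomorphisms $\ell^2\cong\ell^2\oplus\ell^2$ and $\ell^2\cong\ell^2\oplus\C$, applied pointwise, give $Z\sim Z\oplus Z$ and $Z\sim Z\oplus X$. Therefore
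$$X\sim Z\oplus X'\sim Z\oplus Z\oplus X'\sim Z\oplus X\sim Z .$$
Compressing the resulting isomorphism to $(0,1]$, as in Remark \ref{compress}, gives $W$. The last claim follows from $X^n\sim Z^n\sim Z\sim X$. \hfill$\Box$

\section{Similarities and positive operators}

In this section $K$ is a compact metric space, and $(\cP_k)$ is a refining sequence of finite Borel partitions of $K$ which generates the Borel sets. We fix Borel maps $\tau_i:\Omega_i\to K$ and put $\mu_i=(\tau_i)_*m_i$ for $i=1,2$. For a Borel set $J\subset K$ we write $P_J$ for multiplication by $1_J\circ\tau_i$ on any of the spaces $L^r(\Omega_i)$. For an operator $S$ between two such spaces with the same exponent, put
$$\Delta_k(S)=\sum_{J\in\cP_k}P_JSP_J .$$
The norm of this operator is the largest norm of its blocks, so $\|\Delta_k(S)\|\le\|S\|$.

\begin{definition}
An invertible operator $T:L^p(\Omega_1)\to L^p(\Omega_2)$ is \textbf{compatible} if $\Delta_k(T)$ is invertible, with inverse $\Delta_k(T^{-1})$, for every $k$.
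\end{definition}

If $T$ is compatible, so are $T^{-1}$ and $T^*:L^{p'}(\Omega_2)\to L^{p'}(\Omega_1)$.

We shall pass from $T$ to a positive operator by taking a weak limit of square functions, and then take the diagonal of that operator. Limits of square functions in $L^{p/2}$ were used to study operators on $L^p$ in \cite[Section 9]{jmst}. Diagonals of operators on $L^1$ are familiar from \cite{kal}. The point here is that a lower bound survives both limits.

\begin{lemma}\label{sharp}
Let $p>2$ and $q=p/2$. To every bounded operator $S:L^p(\Omega_1)\to L^p(\Omega_2)$ one can assign a positive operator $S^\sharp:L^q(\Omega_1)\to L^q(\Omega_2)$ so that:

(i) $\|S^\sharp\|\le\|S\|^2$;

(ii) if $S$ is invertible, then $\|S^\sharp f\|_q\ge\|S^{-1}\|^{-2}\|f\|_q$ for all $f\ge0$;

(iii) $(\Delta_k(S))^\sharp=\Delta_k(S^\sharp)$ for all $k$.
\end{lemma}
\noindent\textbf{Proof.} Choose a refining sequence $(\cQ_n)$ of finite partitions of $\Omega_1$ which generates its $\sigma$-algebra and such that $\cQ_n$ refines $\tau_1^{-1}(\cP_n)$. Null cells are discarded. Let $f_C$ be the average of $f$ over $C$, and let $\E_nf=\sum_{C\in\cQ_n}f_C1_C$. Then $\E_nf\to f$ in $L^q$. Define positive operators $S_n:L^q(\Omega_1)\to L^q(\Omega_2)$ by
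$$S_nf=\sum_{C\in\cQ_n}f_C\,|S1_C|^2 .$$
For $f\ge0$, inequality \eqref{MZ} applied to the functions $f_C^{1/2}1_C$ gives
$$\|S_nf\|_q\le\|S\|^2\|\E_nf\|_q\le\|S\|^2\|f\|_q .$$
Since $|S_nf|\le S_n|f|$ for every $f$, we have $\|S_n\|\le\|S\|^2$. Fix a free ultrafilter on $\N$, the same for all $S$. As $q>1$, the space $L^q(\Omega_2)$ is reflexive, and we may define $S^\sharp f$ to be the weak limit of $S_nf$ along this ultrafilter. The operator $S^\sharp$ is positive and satisfies (i).

To prove (ii), let $f\ge0$ and $N\in\N$. Consider a finite convex combination $\sum_{n\ge N}\alpha_nS_nf$. Apply \eqref{MZ} to the operator $S^{-1}$ and to the functions $S\big((\alpha_nf_C)^{1/2}1_C\big)$, indexed by the pairs $(n,C)$ with $C\in\cQ_n$. We obtain
$$\|S^{-1}\|^2\Big\|\sum_n\alpha_nS_nf\Big\|_q\ge\Big\|\sum_n\alpha_n\E_nf\Big\|_q\ge\|f\|_q-\sup_{n\ge N}\|\E_nf-f\|_q .$$
By Mazur's theorem $S^\sharp f$ is a norm limit of such convex combinations, so it satisfies the same lower bound. Letting $N\to\infty$ gives (ii).

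Finally let $n\ge k$. Each $C\in\cQ_n$ lies in $\tau_1^{-1}(J)$ for a unique $J\in\cP_k$, and then $\Delta_k(S)1_C=P_JS1_C$. Hence
$$(\Delta_k(S))_nf=\sum_{J\in\cP_k}P_J\sum_{C\subset\tau_1^{-1}(J)}f_C|S1_C|^2=\sum_{J\in\cP_k}P_JS_nP_Jf .$$
Taking weak limits gives (iii). \hfill$\Box$

\begin{theorem}\label{positive}
Let $p>2$ and $q=p/2$, and let $T:L^p(\Omega_1)\to L^p(\Omega_2)$ be compatible. There is a positive operator $A:L^q(\Omega_1)\to L^q(\Omega_2)$ such that $AP_J=P_JA$ for every Borel set $J\subset K$, and
\begin{equation}\label{bounds}
\|T^{-1}\|^{-2}\|f\|_q\le\|Af\|_q\le\|T\|^2\|f\|_q\qquad\text{for all }f\ge0 .
\end{equation}
\end{theorem}
\noindent\textbf{Proof.} Put $A_k=\Delta_k(T^\sharp)=(\Delta_k(T))^\sharp$. We have $\|\Delta_k(T)\|\le\|T\|$ and
$$\|\Delta_k(T)^{-1}\|=\|\Delta_k(T^{-1})\|\le\|T^{-1}\| .$$
So, by Lemma \ref{sharp}, every $A_k$ satisfies \eqref{bounds}.

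The difference $A_k-A_{k+1}$ is a sum of positive operators of the form $P_JT^\sharp P_{J'}$. Thus for $f\ge0$ the sequence $(A_kf)$ is nonnegative and decreasing. By dominated convergence it converges in the norm of $L^q$. Hence $(A_k)$ converges strongly to a positive operator $A$, which again satisfies \eqref{bounds}.

If $J\in\cP_k$, then $A_lP_J=P_JA_l$ for all $l\ge k$, so $AP_J=P_JA$. The Borel sets with this property form a monotone class, which contains the algebra generated by the partitions $\cP_k$. So all Borel sets have it. \hfill$\Box$

\begin{corollary}\label{class}
If $p\ne2$ and there is a compatible operator $T:L^p(\Omega_1)\to L^p(\Omega_2)$, then $\mu_1$ and $\mu_2$ have the same null sets.
\end{corollary}
\noindent\textbf{Proof.} Replacing $T$ by $T^*$ if necessary, we may assume that $p>2$. If $\mu_2(J)=0$, then $AP_J1=P_JA1=0$. By \eqref{bounds} we get $P_J1=0$ in $L^q(\Omega_1)$, that is, $\mu_1(J)=0$. The converse follows by using $T^{-1}$. \hfill$\Box$

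\section{Similarity invariants of nests in $L^p$}

Throughout this section $p\ne2$ and
$$\gamma=\Big|\frac12-\frac1p\Big|=\Big|\frac12-\frac1{p'}\Big| .$$
We take $K=[0,1]$, and $\cP_k$ consists of $[0,2^{-k}]$ and the intervals $(j2^{-k},(j+1)2^{-k}]$, $1\le j<2^k$. The spectral measure and the multiplicity function of $\tau_i$ are denoted by $\mu_i$ and $d_i$.

\begin{proposition}\label{mult}
Let $T:L^p(\Omega_1)\to L^p(\Omega_2)$ be compatible and put $\kappa=\|T\|\|T^{-1}\|$. Then for almost every $t$, either $d_1(t)=d_2(t)$, or both values are finite and
$$\kappa^{-1/\gamma}\le d_1(t)/d_2(t)\le\kappa^{1/\gamma}.$$
\end{proposition}
\noindent\textbf{Proof.} The statement is symmetric in the two indices, so by passing to $T^*$ we may assume that $p>2$. By Corollary \ref{class} we can put both spaces $L^q(\Omega_i)$, $q=p/2$, in the normal form of Theorem \ref{normal} over the same probability measure $\mu$. Let $A$ be the operator of Theorem \ref{positive}, and put $\alpha=\|T^{-1}\|^{-2}$ and $\beta=\|T\|^2$. Applying \eqref{bounds} to $P_Jf$ for all Borel sets $J$, we see that every $f\ge0$ satisfies
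\begin{equation}\label{fibre}
\alpha\|f(t)\|\le\|(Af)(t)\|\le\beta\|f(t)\|\quad\text{for almost every }t .
\end{equation}

Suppose first that $n,k$ are finite and that $B=\{d_1\ge n,\ d_2=k\}$ has positive measure. In the normal form we can choose disjointly supported $f_1,\dots,f_n\ge0$ with $\|f_j(t)\|=1_B(t)$. (Use coordinate vectors where $d_1\ne\cc$, and normalised indicators of $n$ disjoint intervals where $d_1=\cc$.) For almost every $t\in B$ the vectors $g_j=(Af_j)(t)\in\ell^q_k$ are nonnegative. By \eqref{fibre} and H\"older's inequality,
\begin{align*}
n\alpha\le\sum_j\|g_j\|_{\ell^q}\le\sum_j\|g_j\|_{\ell^1}&=\Big\|\sum_jg_j\Big\|_{\ell^1}\\
&\le k^{1-1/q}\Big\|\sum_jg_j\Big\|_{\ell^q}\le k^{1-1/q}\beta n^{1/q}.
\end{align*}
Since $1-1/q=2\gamma$ and $\beta/\alpha=\kappa^2$, this says that $n/k\le\kappa^{1/\gamma}$. So at almost every point where $d_2$ is finite, $d_1$ is finite and $d_1\le\kappa^{1/\gamma}d_2$. Using $T^{-1}$ we obtain the same statement with the indices exchanged.

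By symmetry it remains to show that the set $B=\{d_1=\cc,\ d_2=\infty\}$ is null. Suppose that it is not. Then $A$ restricts to an operator from the band $L^q(B\times[0,1])$ into $L^q(B;\ell^q)$. For each coordinate $j$ the functional $f\mapsto\int_B(Af)_j\,d\mu$ is bounded, so it is represented by some $h_j\in L^{q'}(B\times[0,1])$. Replacing $f$ by $P_Jf$, with $J$ arbitrary, we find that
\begin{equation}\label{kernel}
(Af)_j(t)=\int_0^1h_j(t,u)f(t,u)\,du\quad\text{for almost every }t\in B .
\end{equation}

Fix $0<\delta<1$, and let $E_N$ be the set of $u\in[0,1]$ such that the fractional part of $Nu$ is less than $\delta$. Then $E_N$ has measure $\delta$, and $1_{E_N}\to\delta$ in the $w^*$ topology of $L^\infty[0,1]$. Put $f_N=1_{B\times E_N}$ and $f=1_{B\times[0,1]}$. Since $h_j(t,\cdot)$ is integrable for almost every $t$, formula \eqref{kernel} shows that $(Af_N)_j(t)\to\delta(Af)_j(t)$ for all $j$ and almost every $t$. Also $0\le Af_N\le Af$. By dominated convergence, $Af_N\to\delta Af$ in norm. Now \eqref{bounds} gives
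$$\alpha\,\delta^{1/q}\mu(B)^{1/q}\le\lim_N\|Af_N\|_q=\delta\|Af\|_q\le\beta\,\delta\,\mu(B)^{1/q}.$$
As $q>1$, this is false for small $\delta$. \hfill$\Box$

\medskip

The next lemma shows that the exponent in this proposition is the right one.

\begin{lemma}\label{ratio}
Let $\nu$ be a finite nonatomic measure on $[0,1]$, and let $n,k$ be positive integers with $\rho^{-1}\le n/k\le\rho$. There is an isomorphism $T:L^p(\nu;\ell^p_n)\to L^p(\nu;\ell^p_k)$ which maps the functions supported in $[0,t]$ onto the functions supported in $[0,t]$, for every $t$, and satisfies $\|T\|\|T^{-1}\|\le C\rho^\gamma$. The constant $C$ depends only on $p$.
\end{lemma}
\noindent\textbf{Proof.} We may assume that $\nu$ is a probability measure and that $n\le k$. Let $\Phi(t)=\nu([0,t])$. The map $g\mapsto g\circ\Phi$ is an isometry of $L^p[0,1]$ onto $L^p(\nu)$ which takes $L^p[0,\Phi(t)]$ onto $L^p([0,t],\nu)$, and likewise for vector valued functions. So we may assume that $\nu$ is Lebesgue measure.

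Let $W$ be as in Theorem \ref{flex}. The direct sum of $n$ copies of $W$ is an isomorphism from $L^p(\nu;\ell^p_n)$ onto $L^p(\nu;\ell^p_n(\ell^2))$ which respects the nests. Its norm is $\|W\|$ and the norm of its inverse is $\|W^{-1}\|$. The same holds for $k$. It is therefore enough to find an isomorphism of $\ell^p_n(\ell^2)$ onto $\ell^p_k(\ell^2)$ with condition number at most $(2\rho)^\gamma$, since we can apply it pointwise.

Write $k=k_1+\dots+k_n$ with $1\le k_j\le\lceil\rho\rceil\le2\rho$. Identify the $j$th copy of $\ell^2$ isometrically with $\ell^2_{k_j}(\ell^2)$, and map it to $\ell^p_{k_j}(\ell^2)$ by the formal identity. If $p>2$, this map is a contraction and its inverse has norm at most $k_j^\gamma$. If $p<2$, the two bounds are exchanged. The direct sum of these $n$ maps is the required isomorphism. \hfill$\Box$

\begin{theorem}\label{main}
Let $1<p<\infty$, $p\ne2$. Let $\theta:\cN_1\to\cN_2$ be an order isomorphism of nests of bands in $L^p(\Omega_1)$ and $L^p(\Omega_2)$, with a parametrisation $(\tau_1,\tau_2)$. Then $\theta$ is implemented by an invertible operator if and only if the following three conditions hold.

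(a) The spectral measures $\mu_1$ and $\mu_2$ have the same null sets.

(b) $d_1(t)=d_2(t)$ whenever $\mu_1(\{t\})>0$.

(c) There is $\rho\ge1$ such that, for almost every $t$, either $d_1(t)=d_2(t)$, or both values are finite and $\rho^{-1}\le d_1(t)/d_2(t)\le\rho$.

Moreover, if these conditions hold and $\rho$ is the least constant in (c), then
$$\rho^{\gamma}\le\inf\{\|T\|\|T^{-1}\|:T\text{ implements }\theta\}\le C\rho^{\gamma},$$
where $C$ depends only on $p$.
\end{theorem}
\noindent\textbf{Proof.} Suppose that $T$ implements $\theta$. By Remark \ref{compress}, applied to each interval in $\cP_k$, the operator $T$ is compatible. Corollary \ref{class} gives (a). Proposition \ref{mult} gives (c) and the lower estimate.

The space $L^p(\{\tau_i<t\})$ is the closed span of the spaces $N^i_s$, $s<t$. So $T$ induces an isomorphism of $L^p(\{\tau_1=t\})$ onto $L^p(\{\tau_2=t\})$. If $t$ is a point mass and $d_1(t)$ is finite, comparing dimensions gives $d_1(t)=d_2(t)$. If $d_1(t)$ is infinite, equality follows from (c). This proves (b).

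Conversely, assume (a), (b) and (c). Put both spaces $L^p(\Omega_i)$ in normal form over the same measure $\mu$. Where $d_i=\cc$, the fibre is $L^p[0,1]\oplus_p\ell^p_j$ for some $0\le j\le\infty$, with $\ell^p_\infty$ meaning $\ell^p$. It is classical that $L^p[0,1]\cong L^p[0,1]\oplus_p\ell^p$ \cite{pel}, and $\ell^p\oplus_p\ell^p_j$ is isometric to $\ell^p$. So these fibres are isomorphic to $L^p[0,1]$ with constants independent of $j$. We apply these isomorphisms pointwise, which preserves the nests.

Thus, at the cost of a constant depending only on $p$, the two spaces become
$$\Big(\bigoplus_{n,k}L^p(B_{n,k},\mu;X_n)\Big)_p\quad\text{and}\quad\Big(\bigoplus_{n,k}L^p(B_{n,k},\mu;X_k)\Big)_p .$$
Here $B_{n,k}=\{d_1=n,\ d_2=k\}$, while $X_n=\ell^p_n$ for $n\le\infty$ and $X_\cc=L^p[0,1]$. In each space the member of the nest with parameter $t$ consists of the functions supported in $[0,t]$.

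If $n=k$, let $T_{n,k}$ be the identity operator of the corresponding summand. If $n\ne k$ and $\mu(B_{n,k})>0$, then by (c) both $n$ and $k$ are finite and $\rho^{-1}\le n/k\le\rho$. By (b), the restriction of $\mu$ to $B_{n,k}$ is nonatomic. In this case let $T_{n,k}$ be the operator of Lemma \ref{ratio}, scaled to have norm one. The direct sum of the operators $T_{n,k}$ is a contraction, its inverse has norm at most $C\rho^\gamma$, and it implements $\theta$. \hfill$\Box$

\medskip

For $p=2$, every order isomorphism between continuous nests is implemented. The following three corollaries show how different the situation is for $p\ne2$.

\begin{corollary}\label{homeo}
Let $\phi$ be an increasing homeomorphism of $[0,1]$. There is an invertible operator $T$ on $L^p[0,1]$ with $TL^p[0,t]=L^p[0,\phi(t)]$ for all $t$ if and only if $\phi$ and $\phi^{-1}$ are absolutely continuous.
\end{corollary}
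\noindent\textbf{Proof.} Take $\tau_1(s)=s$ and $\tau_2=\phi^{-1}$. Both multiplicities equal $1$, the measure $\mu_1$ is Lebesgue measure, and $\mu_2=d\phi$. Now apply Theorem \ref{main}. \hfill$\Box$

\begin{corollary}\label{three}
A continuous nest of bands of constant multiplicity is similar to exactly one of the nests
$$\{L^p[0,t]\},\qquad\{L^p([0,t];\ell^p)\},\qquad\{L^p([0,t]\times[0,1])\}.$$
\end{corollary}
\noindent\textbf{Proof.} Parametrise the nest so that its spectral measure is Lebesgue measure. By Theorem \ref{main} it is similar to the first, second or third nest according as its multiplicity is finite, $\infty$ or $\cc$. No order isomorphism between two of these three nests satisfies (c). \hfill$\Box$

\begin{corollary}
There are continuum many pairwise nonsimilar continuous nests of bands in $L^p[0,1]$, all with finite multiplicity almost everywhere.
\end{corollary}
\noindent\textbf{Proof.} Let $S\subset\N$ be infinite. Partition $[0,1)$ into intervals $I_k$, $k\in S$, of positive length, and consider the natural nest in $(\bigoplus_{k\in S}L^p(I_k;\ell^p_{k!}))_p$. The underlying measure space is nonatomic, so this is a nest of bands in a copy of $L^p[0,1]$. If $l\ne k$, then $k!/l!$ is at least $k$ or at most $1/k$. So if $S$ and $S'$ have infinite symmetric difference, no order isomorphism between their nests satisfies both (a) and (c). There are continuum many infinite subsets of $\N$ with pairwise infinite symmetric differences. \hfill$\Box$

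\section{Similarity and commutative subspace lattices}

Section 3 makes no use of a total order. Let $\cL$ be a family of measurable subsets of $\Omega$ which contains $\emptyset$ and $\Omega$ and is closed under arbitrary suprema and infima in the measure algebra. It defines a lattice of bands in every $L^p(\Omega)$. On $L^2(\Omega)$ it defines a commutative lattice of projections. We write $\cL''$ for the von Neumann algebra generated by these projections, and $\mathrm{Alg}(\cL)$ for the algebra of operators on $L^2(\Omega)$ which leave their ranges invariant.

\begin{theorem}\label{csl}
Let $p\ne2$, and let $\theta:\cL_1\to\cL_2$ be a lattice isomorphism. Suppose that there is an invertible operator $T:L^p(\Omega_1)\to L^p(\Omega_2)$ with $TL^p(E)=L^p(\theta(E))$ for all $E\in\cL_1$. Then $\theta$ extends to a $*$-isomorphism of $\cL_1''$ onto $\cL_2''$.
\end{theorem}
\noindent\textbf{Proof.} The measure algebras are separable metric spaces. So we can choose $E_k\in\cL_1$ such that the pairs $(E_k,\theta(E_k))$ are dense in the graph of $\theta$. Put $K=\{0,1\}^\N$, $\tau_1=(1_{E_k})_k$ and $\tau_2=(1_{\theta(E_k)})_k$. Let $\cP_k$ be the partition of $K$ by the first $k$ coordinates.

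Let $J\in\cP_k$. Let $E$ be the intersection of those $E_j$, $j\le k$, whose coordinate on $J$ is $1$. Let $F$ be the intersection of $E$ with the union of the remaining $E_j$, $j\le k$. Then $E,F\in\cL_1$ and
$$\tau_1^{-1}(J)=E\setminus F,\qquad\tau_2^{-1}(J)=\theta(E)\setminus\theta(F).$$
By Remark \ref{compress} the operator $T$ is compatible. By Corollary \ref{class} the measures $\mu_1$ and $\mu_2$ are equivalent.

By density, $\cL_i''=\{g\circ\tau_i:g\in L^\infty(\mu_i)\}$. Hence $g\circ\tau_1\mapsto g\circ\tau_2$ is a well defined $*$-isomorphism of $\cL_1''$ onto $\cL_2''$. It sends $1_{E_k}$ to $1_{\theta(E_k)}$, and on projections it is continuous for convergence in measure. By density again, it extends $\theta$. \hfill$\Box$

\medskip

Two $w^*$ closed algebras $\mathcal A$ and $\mathcal B$ of Hilbert space operators are \textbf{TRO equivalent} if there is a linear space $\mathcal M$ of operators with $\mathcal M\mathcal M^*\mathcal M\subset\mathcal M$ such that $\mathcal M^*\mathcal B\mathcal M$ and $\mathcal M\mathcal A\mathcal M^*$ span $w^*$ dense subspaces of $\mathcal A$ and $\mathcal B$ respectively. The lattices $\cL_i$ are reflexive \cite{arv}, and the diagonal of $\mathrm{Alg}(\cL_i)$ is the commutant of $\cL_i$. In this situation \cite[Theorem 3.3]{ele} states that $\mathrm{Alg}(\cL_1)$ and $\mathrm{Alg}(\cL_2)$ are TRO equivalent if and only if some $*$-isomorphism of $\cL_1''$ onto $\cL_2''$ maps $\cL_1$ onto $\cL_2$.

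\begin{corollary}
Let $p\ne2$. If $\cL_1$ and $\cL_2$ are similar as lattices of bands in $L^p$, then the Hilbert space algebras $\mathrm{Alg}(\cL_1)$ and $\mathrm{Alg}(\cL_2)$ are TRO equivalent. The converse holds when $\cL_1$ and $\cL_2$ are continuous nests whose multiplicity functions are finite and bounded.
\end{corollary}
\noindent\textbf{Proof.} The first claim follows from Theorem \ref{csl} and the criterion just quoted.

For the converse, let $\pi:\cL_1''\to\cL_2''$ be a $*$-isomorphism which maps $\cL_1$ onto $\cL_2$, and parametrise its restriction $\theta$ to $\cL_1$. Since $\pi$ is normal, $g\mapsto\int\pi(g\circ\tau_1)\,dm_2$ is a faithful normal state on $L^\infty(\mu_1)$. It is therefore given by a measure equivalent to $\mu_1$. This measure agrees with $\mu_2$ on the intervals $[0,t]$, so it equals $\mu_2$. Thus condition (a) of Theorem \ref{main} holds. Condition (b) is vacuous, and (c) holds because the multiplicities are bounded. \hfill$\Box$

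\begin{remark}
The bound on the multiplicity cannot be dropped. The three nests of Corollary \ref{three} have TRO equivalent algebras in $L^2$, but they are pairwise nonsimilar in $L^p$ for every $1<p<\infty$, $p\ne2$.
\end{remark}

\end{document}
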